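# Optimal linear programming queries on convex polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear programming query asks for the optimum of a given objective function over a preprocessed set of $n$ halfspaces in $\mathbb{R}^d$, where $d$ is a constant. With about $n^{\lfloor d/2\rfloor}$ space, it has long been possible to test the feasibility of a point in $O(\log n)$ time. For optimization in dimension $d\ge4$, the best query time known with this much space is $\log^{O(\log d)}n$ (Ramos, 2000).

We close this gap with a structure of size $O(n^{\lfloor d/2\rfloor})$ that answers linear programming queries in $O(\log n)$ worst-case time.

The structures of different polyhedra can be combined at query time. Given $k$ of them, each translated and rotated, we optimize over their intersection in $O(k\log n)$ time, which is optimal. This improves bounds of Eppstein (1991) in three dimensions and of Chan (1997) in the plane. We also compute the distance between two polyhedra in $\mathbb{R}^3$ in $O(\log n)$ time using linear space, improving the $O(\log^2n)$ bound of Dobkin and Kirkpatrick (1990).

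## 1 Introduction

A linear program with $n$ constraints and a constant number $d$ of variables can be solved in linear time. When many programs share their constraints, it pays to preprocess the constraints and treat each objective function as a query. Throughout, let $\beta=\lfloor d/2\rfloor$. The feasible region can have $\Theta(n^\beta)$ vertices.

For $d\le3$, Guibas, Stolfi and Clarkson [16] answered such queries in $O(\log n)$ time with linear space. In higher dimensions, membership and ray shooting queries take $O(\log n)$ time with about $n^\beta$ space [12, 21]. By polarity, so do extreme point queries on a set of $n$ *points*. Optimizing over $n$ *halfspaces* has been harder, because the answer is determined by $d$ input elements together.

Matoušek [19] reduced optimization to membership by multidimensional parametric search, and obtained $O(\log^{d+1}n)$ query time with $O(n^{\beta+\varepsilon})$ space. Chan [6] gave a randomized reduction based on Clarkson's algorithm [11]. Ramos [23] generalized it and reached a deterministic query time of $\log^{O(\log d)}n$ with about $n^\beta$ space. A randomized reduction that loses only a constant factor is known when the membership query time grows at least like $n^\varepsilon$; see Chan, Har-Peled and Jones [8]. To our knowledge, it has remained open whether optimization can match membership in the logarithmic range.

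A similar gap appears in low dimensions once several polyhedra are preprocessed separately. Reichling [24] tested whether $k$ convex $n$-gons have a common point in $O(k\log^2n)$ time. Chan [7] improved the worst-case bound to $O(k\log n\cdot\min\{\log k,\log\log n\})$. For $k$ polyhedra in $\mathbb{R}^3$, Eppstein [15] solved a linear program over their intersection in $O(k\log k\log n+\sqrt k\log k\log^3n)$ expected time. The distance between two polygons takes $O(\log n)$ time [14], but for two polyhedra in $\mathbb{R}^3$ the best bound we know is the $O(\log^2n)$ of Dobkin and Kirkpatrick [13].

Barba and Langerman [2] removed the extra logarithm for a related problem: deciding whether two polyhedra intersect. They represent each polyhedron by a hierarchy of constant-size proxies. Whatever the outcome of comparing the two current proxies, one of the hierarchies can advance, so the two search costs add instead of multiplying. They do not consider optimization, distances, or more than two polyhedra. Their space is linear for $d=3$. In higher dimensions it can be about $n^{\beta^2}$, as noted in [1].

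In this paper we carry their idea of simultaneous descent over to optimization. We preprocess $n$ halfspaces into $O(n^\beta)$ space, in $O(n^\beta+n\log n)$ expected time. A linear program, or a bounded convex quadratic program, over any $k$ such structures can then be solved in $O(k\log n)$ time (Theorem 6.2). This gives the optimal query time for all the problems above. We work in the real RAM and assume no general position. Only the preprocessing is randomized; the space and query bounds hold in the worst case.

### 1.1 Outline

As in [2], a query proceeds in rounds. Each polyhedron offers a constant number of its constraints, and we solve the small program that they form. If its solution is not the true optimum, then it violates one of a few critical constraints. Unlike in [2], we cannot tell which polyhedron owns that constraint, so no polyhedron can safely discard anything.

We therefore ask less of each structure. It must only ensure that none of its constraints is violated in more than a small fraction of the rounds. We call such a structure a *guard*. In Section 2 we show that guards suffice, and we build one in polynomial space by tabulating Clarkson's reweighting algorithm [11].

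The rest of the paper reduces the space. A guard for a sample of the constraints produces points that satisfy the whole sample (Section 3). These points identify a constant number of short conflict lists, on which new guards are started. The number of guards grows exponentially with the depth of this recursion, but deep guards need very few rounds. We can thus run them slowly, at constant total cost per round (Section 4). Section 5 assembles a tree of guards into one guard, and Section 6 applies this construction three times.

## 2 Algorithm with polynomial space

Fix $d\ge2$. Logarithms are in base 2. A *halfspace* is a set $\{x:\langle a,x\rangle\le b\}$, where we allow $a=0$. Families of halfspaces may have repeated members. For a family $H$, let $P(H)$ be its intersection. A point *violates* $h$ if it lies outside $h$. For a finite sequence $X$ of points, let $v(h,X)$ be the fraction of its terms that violate $h$.

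An *$\eta$-guard* for $H$ is a deterministic procedure, with a read-only data structure, that plays a *session* of $T$ rounds. Its *length* $T$ is a fixed power of two. In round $t$ it *posts* a family $S_t\subseteq H$ and then receives an arbitrary point $x_t\in P(S_t)$. It must guarantee that, whenever a session is completed,
$$v\big(h,(x_1,\dots,x_T)\big)\le\eta\qquad\text{for every }h\in H.$$

A guard has *load* $s$ if every posted family has at most $s$ members and every session, completed or not, takes at most $sT$ time. Several copies of a guard can share one data structure. By repeating sessions, we can increase the length to any larger power of two without changing $\eta$ or the load.

### Reweighting

We use two standard facts about $n$ positively weighted halfspaces and a parameter $0<\xi<1$. Both objects can be computed deterministically in time polynomial in $n/\xi$. A hyperplane *crosses* a set if it meets the set without containing it.

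* **Nets** [20]. There is a subfamily $S$ of size $O(\xi^{-2})$ such that every point of $P(S)$ violates at most a fraction $\xi$ of the weight.
* **Cuttings** [9, 17]. Space can be covered by $O(\xi^{-d})$ relatively open, possibly unbounded, simplices of various dimensions, each crossed by bounding hyperplanes that carry at most a fraction $\xi$ of the weight.

Give weight 1 to each member of $H$ and let $\xi=\eta/8$. In each round, compute a net and a cutting for the current weights, and post the net. On receiving $x$, find a simplex $\Delta$ of the cutting that contains $x$. Then double the weight of every halfspace that does not contain $\Delta$.

This is Clarkson's rule [11], except that the violated family is enlarged to one of a bounded number of alternatives. Braverman, Kol, Moran and Saxena [5] used enlargements of this kind, called containers, to save communication. Here they keep the number of states polynomial.

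**Lemma 2.1.** *Let $H$ have at most $n$ members, where $n\ge2$, and let $0<\eta<1$.*

*(a) For every power of two $T\ge(2/\eta)\log n$, there is an $\eta$-guard for $H$ of length $T$ that needs no preprocessing. In each round it posts $O(\eta^{-2})$ halfspaces and spends $O((n/\eta)^{c_1})$ time. These constants, including $c_1\ge1$, depend only on $d$.*

*(b) For constant $\eta$, there is an $\eta$-guard for $H$ of length $O(\log n)$ and load $O(1)$, with space and preprocessing time $n^{O(1)}$.*

*Proof.* If the weight of $h$ is doubled, then either $x$ violates $h$ or the boundary of $h$ crosses $\Delta$. Hence the total weight grows by a factor of at most $1+\eta/4\le2^{\eta/2}$ per round. Every violated halfspace has its weight doubled. So if $h$ is violated in $m$ rounds, then $2^m\le n2^{\eta T/2}$, and $m\le\log n+\eta T/2\le\eta T$. This proves (a).

For (b), take the least admissible $T$. The weights depend only on the sequence of simplices found so far. These sequences form a tree of constant degree and depth $O(\log n)$. We store the net and the cutting at each of its $n^{O(1)}$ nodes. A round is then one step down the tree. ∎

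### The query algorithm

Let $D$ be a constant. A *query program* consists of

* preprocessed families $H_1,\dots,H_k$ in $\mathbb{R}^d$ and affine maps $\varphi_1,\dots,\varphi_k:\mathbb{R}^D\to\mathbb{R}^d$;
* a family $E$ of $O(k)$ halfspaces in $\mathbb{R}^D$;
* a convex polynomial $f$ of degree at most two that is bounded below on $P(E)$.

The task is to minimize $f(z)$ subject to $z\in P(E)$ and $\varphi_i(z)\in P(H_i)$ for all $i$, or to report infeasibility. For linear $f$, the boundedness assumption is removed in Section 6.

Compare points lexicographically by the pair $(f(z),\|z\|)$. A quadratic function that is bounded below on a nonempty polyhedron attains its minimum there. So every nonempty polyhedron in $P(E)$ has a unique least point, its *optimum*. Given $O(k)$ explicit constraints, the deterministic algorithm of Chazelle and Matoušek for LP-type problems [10] finds the optimum, or detects infeasibility, in $O(k)$ time. It also returns a *certificate*: $O(1)$ constraints that together with $E$ give the same answer.

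To solve a query program, run one guard for each $H_i$, all for the same number $T$ of rounds. In round $t$, form the program consisting of $E$ and the halfspaces $\varphi_i^{-1}(h)$, for every $i$ and every $h$ posted by the $i$-th guard. If it is infeasible, stop and report this with its certificate. Otherwise compute its optimum $z_t$, and give $\varphi_i(z_t)$ to the $i$-th guard. At the end, return the greatest of $z_1,\dots,z_T$ with its certificate.

**Theorem 2.2.** *Suppose that each $H_i$ has an $\eta$-guard with $\eta\le1/(D+2)$, length at most $T$ and load $O(1)$. Then a query program can be solved, with a certificate, in $O(kT)$ time.*

*Proof.* The time bound is immediate. Each round solves a relaxation, so a report of infeasibility is correct. Assume that all rounds are completed.

If the program has an optimum $z^*$, let $W$ be the set of points of $P(E)$ that strictly precede $z^*$. If it is infeasible, let $W=P(E)$. In both cases $W$ is convex and contains no feasible point. By Helly's theorem, there are at most $D+1$ halfspaces $\varphi_i^{-1}(h)$, with $h\in H_i$, such that every point of $W$ violates one of them. Each is violated in at most $T/(D+2)$ rounds. Hence $z_t\notin W$ for some $t$.

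Since $z_t\in P(E)$, the program is feasible. Every round returns either $z^*$ or a point strictly preceding it. Therefore $z_t=z^*$, and this is the greatest point found. ∎

With Lemma 2.1(b), this already gives $O(k\log n)$ query time in polynomial space.

## 3 Two geometric tools

Let $\Omega=\{y\in\mathbb{R}^d:y_i\ge0\text{ for all }i,\ \sum_iy_i\le1\}$. A projective transformation lets us avoid unbounded polyhedra.

**Lemma 3.1.** *It suffices to construct guards under the promise that every received point lies in $\Omega$. The reduction adds $O(1)$ to the load and $O(|H|)$ to the space and preprocessing time.*

*Proof.* Choose a subfamily $H_0$ of halfspaces $\langle a_i,x\rangle\le b_i$, $1\le i\le\rho$, whose normals form a basis of the span of all normals of $H$. Put $u_i(x)=b_i-\langle a_i,x\rangle$ for $i\le\rho$, and $u_i(x)=0$ for $\rho<i\le d$. Each $h\in H$ can be written as $\langle a',u(x)\rangle\le b'$.

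If $x\in P(H_0)$, then $y=u(x)/(1+\sum_iu_i(x))$ lies in $\Omega$. Moreover, $x\in h$ if and only if $\langle a',y\rangle\le b'(1-\sum_iy_i)$, which is a linear condition on $y$. Run a guard for these transformed halfspaces. In each round, post $H_0$ and the originals of the halfspaces that it posts, and pass it the point $y$. ∎

From now through Theorem 6.1, guards are constructed under this promise.

The second tool replaces a long sequence of points by a short one. Frequent violations survive the replacement, while rare violations disappear completely. Related combinations of partitions and centerpoints appear in constructions of weak $\varepsilon$-nets [22]. We need three known results.

* **Approximations** [20]. Given $X$ and $\xi\le1/2$, we can find in $|X|\,\xi^{-O(1)}$ deterministic time a subsequence $A$ of size $\xi^{-O(1)}$ with $|v(h,A)-v(h,X)|\le\xi$ for all halfspaces $h$.
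* **Partitions** [18]. Given $m$ points in $\mathbb{R}^{d+1}$ and a divisor $q$ of $m$ with $2\le q\le m/2$, we can partition them in deterministic polynomial time into classes with sizes in $[m/q,2m/q)$. Each class lies in a relatively open simplex, and every hyperplane crosses $O(q^{1-1/(d+1)})$ of these simplices.
* **Centerpoints.** The convex hull of a sequence $G$ in $\mathbb{R}^d$ contains a point $y$ such that $v(h,G)\ge1/(d+1)$ whenever $y\notin h$. Such a point can be found in polynomial time by linear programming.

**Lemma 3.2.** *For $0<\delta<1$ there is an integer $w=w(\delta)=(2/\delta)^{O(1)}$ with the following property. Put $\gamma(\delta)=1/(4(d+1)w)$. From any sequence $X$ we can compute, in $|X|(2/\delta)^{O(1)}$ time, a sequence $Y$ of exactly $w$ points in the convex hull of $X$ such that for every halfspace $h$:*

1. *$v(h,X)\le v(h,Y)+\delta$;*
2. *if $v(h,X)\le\gamma(\delta)$, then $v(h,Y)=0$.*

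*Proof.* Let $q=(2/\delta)^{O(1)}$ be a sufficiently large integer, $w=q\lceil4/\delta\rceil$ and $\gamma=\gamma(\delta)$. Note that $\gamma\le\delta/4$. Compute an approximation $A$ of $X$ with error $\gamma$, and repeat each of its terms $w$ times. Make the terms distinct by appending their index as a coordinate, and partition them with parameter $q$. Then forget the extra coordinate.

Say that $h$ *splits* a collection if it contains some but not all of its terms. If $h$ splits a class, then the boundary of $h\times\mathbb{R}$ crosses the simplex of that class. So the split classes contain $O(q^{-1/(d+1)})|A|\le\delta|A|/4$ terms.

List $A$ class by class, and cut the list into $w$ groups of equal size. Let $Y$ consist of one centerpoint from each group. At most $q\le\delta w/4$ groups meet more than one class. Any other split group lies inside a split class. Thus $h$ splits at most $\delta w/2$ groups.

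If all terms of a group violate $h$, so does its centerpoint. Hence $v(h,X)\le v(h,A)+\gamma\le v(h,Y)+\delta/2+\gamma$, which gives (1). If a point of $Y$ violates $h$, then $v(h,A)\ge1/((d+1)w)=4\gamma$. Hence $v(h,X)\ge3\gamma$, which gives (2). ∎

We call $Y$ a *$\delta$-summary* of $X$. Summaries of points of $\Omega$ lie in $\Omega$.

## 4 Running many guards at once

Fix constants $0<\delta<1$ and $s\ge1$, and consider $T$ rounds, where $T$ is a power of two. Time $t$ is the moment just after round $t$. A *window* is an interval of rounds $I=(t,t+\lambda]\subseteq(0,T]$, where $\lambda$ is a power of two that divides $t$. Let $X_I$ be the sequence of points received during $I$.

A *job* consists of a window $I$, a positive integer *rank*, and a $\gamma(\delta)$-guard of load at most $s$ for some family $R$. It is announced when $I$ begins, and may depend on the results of the jobs that have ended by then. When $I$ ends, we must produce its *result*. This is a sequence $Y$ of $w(\delta)$ points of $\Omega\cap P(R)$ such that
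$$v(h,X_I)\le v(h,Y)+2\delta\qquad\text{for every halfspace }h.\tag{4.1}$$

Let $c=4c_1$, which depends only on $d$. We assume the following, for a constant $K$ chosen below.

* **J1.** For every $\kappa$, at most $\kappa$ jobs have rank at most $\kappa$.
* **J2.** The window of a job of rank $\kappa$ is at least $K\kappa^c$ times as long as its guard.

### Preliminaries of the algorithm

For $i\ge1$, let $\delta_i=\delta2^{-i}$, $w_i=w(\delta_i)$ and $\gamma_i=\gamma(\delta_i)$. Both $w_i$ and $1/\gamma_i$ are $2^{O(i)}$. Let $w_0=1$.

Let $N$ be a large constant power of two, and put $K=N^3$. Define $B_i=N^{i(i+1)/2}$, so that $B_0=1$ and $B_i=N^iB_{i-1}$. An *$i$-block* is a window of length $B_i$.

The *class* of a job of rank $\kappa$ is the least $i$ with $B_i\ge\kappa^{2c_1}$. By J1, there are at most $B_i^{1/(2c_1)}$ jobs of class $i$. If $i\ge3$, then $B_i\le B_{i-1}^2\le\kappa^c$. If $i\le2$, then $B_i\le K$. By J2, the window of the job is therefore a union of $i$-blocks, and their number is a multiple of the length of its guard.

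For a job of class $i$ we run $w_i$ copies of its guard. Each copy plays one round per $i$-block of the window, repeating sessions as needed.

### The algorithm

The procedure $\mathrm{Block}_i(U)$ takes an explicit family $U$, plays the next $i$-block, and returns $w_i$ points. Its repeated use of summaries follows the merge-and-reduce method [20].

1. Let $V$ consist of $U$ and the halfspaces currently posted by all copies of all active jobs of class $i$.
2. If $i=0$, post $V$ and let $Y$ consist of the point received.
3. If $i\ge1$, start $w_{i-1}$ copies of the $\gamma_i$-guard for $V$ from Lemma 2.1(a), each of length $N^i$. Repeat the following $N^i$ times: call $\mathrm{Block}_{i-1}$ on the union of their posted families, and give the $\ell$-th returned point to the $\ell$-th copy. Let $Z$ be the concatenation of all returned sequences, and let $Y$ be a $\delta_i$-summary of $Z$.
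4. Give the $\ell$-th point of $Y$ to the $\ell$-th copy of each active job of class $i$. If a job ends now, its result is a $\delta$-summary of all the points given to its copies. Return $Y$.

We play the $T$ rounds by repeatedly calling $\mathrm{Block}_i(\emptyset)$ for the largest $i$ with $B_i\le T$. All calls that end at a given time return before any call starting at that time begins. Hence new jobs are known when Step 1 needs them.

### Analysis of the algorithm

We first check that Lemma 2.1(a) applies in Step 3. In $\mathrm{Block}_i$ we have $|U|=O(w_i\gamma_{i+1}^{-2})$, and the jobs add at most $sw_iB_i^{1/(2c_1)}$ halfspaces. Thus
$$|V|\le\sigma_i:=M^{i+1}B_i^{1/(2c_1)}$$
for a constant $M\ge2$ independent of $N$. We need $N^i\ge(2/\gamma_i)\log\sigma_i$ for all $i\ge1$. The right side is at most $M_1^i\log N$ for a constant $M_1\ge1$ independent of $N$. So it suffices to fix $N$ with $N\ge M_1\log N$.

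The *block invariant* states that the output $Y$ of $\mathrm{Block}_i$ on a block $J$ lies in $\Omega\cap P(V)$ and satisfies
$$v(h,X_J)\le v(h,Y)+\delta_1+\dots+\delta_i\qquad\text{for every halfspace }h.$$

This is clear for $i=0$. Let $i\ge1$. By induction, each copy started in Step 3 receives only points that satisfy its posted halfspaces. Averaging the guarantees of these copies gives $v(g,Z)\le\gamma_i$ for every $g\in V$. By Lemma 3.2(2), $Y$ lies in $P(V)$. The inequality follows by averaging over the $(i-1)$-blocks of $J$ and applying Lemma 3.2(1).

By the invariant, the points given to a job in Step 4 also satisfy the halfspaces posted by its copies. Let $Z_I$ be the sequence of all these points. Then $v(g,Z_I)\le\gamma(\delta)$ for every $g\in R$, and $v(h,X_I)\le v(h,Z_I)+\delta$ for every $h$. By Lemma 3.2, the result of the job lies in $\Omega\cap P(R)$ and satisfies (4.1).

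It remains to bound the load. Each round posts at most $\sigma_0=O(1)$ halfspaces. Apart from its recursive calls, Step 3 takes time
$$O\big(w_{i-1}N^i(\sigma_i/\gamma_i)^{c_1}\big)+w_{i-1}N^i2^{O(i)}=2^{O(i)}B_i^{1/2}.$$
A job of class $i$, including its final summary, takes $O(w_iT/B_i)$ time. There are $T/B_i$ calls of $\mathrm{Block}_i$ and at most $B_i^{1/2}$ jobs of class $i$. The total time is therefore
$$T\sum_{i\ge0}2^{O(i+1)}B_i^{-1/2}=O(T),$$
because $\log B_i$ is quadratic in $i$. This proves the following.

**Lemma 4.1.** *There is a constant $K=K(d,\delta,s)$ such that, for any jobs satisfying J1 and J2, we can play the $T$ rounds and produce all results with load $O(1)$. Every posted halfspace belongs to the family of some job.*

## 5 Hierarchies of guards

A *conflict tree* for $H$ is a finite rooted tree in which each node $u$ has families $R_u\subseteq H_u$ with the following properties.

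* **C1.** At the root, $H_u=H$. At a leaf, $R_u=H_u$.
* **C2.** Any other node $u$, called *internal*, has one child for each vertex $p$ of the polytope $Q_u=\Omega\cap P(R_u)$. The family of that child is contained in $H_u$ and includes every member of $H_u$ violated by $p$.

The root is internal unless it is a leaf, and an internal node with $Q_u=\emptyset$ has no children. The vertices of $Q_u$ are stored in lexicographic order. We show how guards for the families $R_u$ combine into a guard for $H$.

**Lemma 5.1.** *Suppose that $R$ has a $1/(d+2)$-guard of length $T$ and load $O(1)$. Given $y\in Q=\Omega\cap P(R)$, we can find in $O(T)$ time at most $d+1$ vertices of $Q$ whose convex hull contains $y$.*

*Proof.* We follow the usual proof of Carathéodory's theorem, solving each linear program by Theorem 2.2. The constraints of $\Omega$ are always included in $E$, so the guard receives only points of $\Omega$.

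We maintain a face $F$ of $Q$, described by $O(1)$ tight constraints, and a point $y'\in F$. Initially $F=Q$ and $y'=y$. Using $d$ linear programs, find the lexicographically least point $p$ of $F$. It is a vertex of $Q$, and we output it. If $p=y'$, stop.

Otherwise, maximize $t$ subject to $p+t(y'-p)\in Q$, and let $y''\in F$ be the resulting point. Among the certificate and the constraints of $\Omega$, some constraint is tight at $y''$ and violated beyond it on the ray. It is therefore not tight at $p$. Add it to the description of $F$, and replace $y'$ by $y''$. The old point $y'$ lies on the segment $py''$, and the dimension of $F$ decreases. Hence we stop after at most $d+1$ outputs, and their convex hull contains $y$. ∎

### Preliminaries of the algorithm

Fix $0<\eta<1$, and let $\alpha$ be the least power of two with $\alpha\ge8/\eta$. Put
$$\delta=\eta/16,\qquad\eta'=\gamma(\delta),\qquad\Lambda=(d+1)\alpha^2w(\delta),\qquad C=\alpha\Lambda^c.$$
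These constants depend only on $d$ and $\eta$. Also, $\eta'\le1/(d+2)$.

Suppose that every node $u$ stores an $\eta'$-guard for $R_u$ of load at most a constant $s$. The *cost* of $u$ is the larger of the length of this guard and $\log(2+|R_u|)$. Assume that, for some $\tau$, every node of depth $j$ has cost at most $\tau C^{-j}$.

Take $K$ from Lemma 4.1. Let $T$ be the least power of two with $T\ge\alpha^2K(2\Lambda)^c\tau$, and put $\lambda_j=T/\alpha^{j+2}$. Then
$$\lambda_j\ge K(2\Lambda^{j+1})^c\,\tau C^{-j}.\tag{5.1}$$
In particular, $\lambda_j$ is an integer power of two for every depth $j$ that occurs in the tree.

### The algorithm

A session has $T$ rounds and consists of *visits* to nodes. A node may be visited several times, and visits may overlap. The root is visited at time 0.

A visit to a node $u$ of depth $j$ begins at a multiple of $\lambda_j$. It covers the next $\alpha^2$ windows of length $\lambda_j$, omitting those after time $T$. For each of these windows it announces a job of rank $2\Lambda^{j+1}$, using the guard for $R_u$. The jobs are executed by Lemma 4.1.

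Suppose that one of these jobs ends and $u$ is internal. Every point of its result lies in $Q_u$. For each such point, we use Lemma 5.1 to find at most $d+1$ vertices of $Q_u$ whose convex hull contains it. We look up their children by binary search, and immediately begin a visit to each.

### Analysis of the algorithm

One visit starts at most $\Lambda$ others. So there are at most $\Lambda^j$ visits and $\Lambda^{j+1}$ jobs at depth $j$, and at most $2\Lambda^{j+1}$ jobs at depths up to $j$. This gives J1, while (5.1) gives J2.

Finding the children after a job at depth $j$ takes $O(\tau C^{-j})$ time, since $Q_u$ has polynomially many vertices in $|R_u|$. As $C\ge2\Lambda$, these times sum to $O(\tau)$. The whole session thus has load $O(1)$.

Assume for a contradiction that some $h\in H$ is violated in more than $\eta T$ rounds. Let $m(t)$ count its violations up to time $t$. As in the proof of Pliss's lemma, choose $e\in\{0,\dots,T\}$ to maximize $m(e)-\eta e/2$. Then
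$$m(e)-m(t)\ge\eta(e-t)/2\qquad\text{for all }t\le e.\tag{5.2}$$
Moreover, $e\ge m(e)\ge m(T)-\eta T/2>\eta T/2\ge T/\alpha$.

The *descent invariant* at depth $j$ states that some node $u$ of depth $j$ with $h\in H_u$ has a visit beginning at a time $t_j$ such that
$$\alpha\lambda_j\le e-t_j\le\alpha^2\lambda_j.$$
It holds for the root with $t_0=0$. Suppose that it holds at depth $j$.

Let $t$ be the largest multiple of $\lambda_j$ with $t\le e-\alpha\lambda_j$. Then $t\ge t_j$ and $e-t<(\alpha+1)\lambda_j$. Consider the $\alpha-1$ windows of length $\lambda_j$ that follow time $t$. They belong to the visit, and they miss fewer than $2\lambda_j$ rounds of $(t,e]$. By (5.2), they contain at least
$$(\eta\alpha/2-2)\lambda_j\ge\eta\alpha\lambda_j/4$$
violations of $h$. So one of them, say $I$, has $v(h,X_I)\ge\eta/4>2\delta$.

By (4.1), the result of its job contains a point $y\in\Omega\cap P(R_u)$ that violates $h$. Thus $h\in H_u\setminus R_u$, and $u$ is internal. One of the vertices found for $y$ also violates $h$, by convexity. By C2, the family of the corresponding child contains $h$. A visit to this child begins at the end $t_{j+1}$ of $I$, and
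$$\alpha\lambda_{j+1}=\lambda_j\le e-t_{j+1}\le\alpha\lambda_j=\alpha^2\lambda_{j+1}.$$

The invariant therefore holds at every depth, which is impossible in a finite tree. We have proved the following.

**Theorem 5.2.** *For every $0<\eta<1$ there are constants $\eta'>0$ and $C\ge2$, depending only on $d$ and $\eta$, with the following property. Suppose that each node $u$ of a conflict tree for $H$ stores an $\eta'$-guard for $R_u$ of load at most $s$, and that nodes of depth $j$ have cost at most $\tau C^{-j}$. Then the tree supports an $\eta$-guard for $H$ of length $O(\tau)$ and load $O(1)$. The implied constants depend only on $d$, $\eta$ and $s$.*

Because $C$ does not depend on $s$, we may choose the guards at the nodes after $C$ is known.

## 6 Answering queries in $O(n^{\lfloor d/2\rfloor})$ space

We build conflict trees by the random sampling technique of Clarkson and Shor [12], in the following form.

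**Sampling lemma.** *There is a constant $c_0=c_0(d)\ge2$ with the following property. Given a family $H$ of $m$ halfspaces and $2\le r\le m$, we can compute in $O(mr^{\beta-1}\log r)$ expected time a subfamily $R$ of size $r$, the sorted vertices $p$ of $\Omega\cap P(R)$, and families $H_p\subseteq H$ containing all halfspaces violated by $p$, such that*
$$|H_p|\le c_0\frac mr\log r\qquad\text{and}\qquad\sum_p(1+|H_p|)^\beta\le c_0m^\beta.$$

In general position, these are the tail and moment bounds of [12] for a polytope with $O(r^\beta)$ vertices. They hold together with constant probability. The lists are produced by the first $r$ steps of the randomized incremental construction, which we repeat until both bounds hold.

For degenerate input, relax the $i$-th inequality symbolically by $\epsilon^i$, including those of $\Omega$. As $\epsilon\to0$, the vertices of the relaxed polytope converge to vertices of $\Omega\cap P(R)$, and every vertex $p$ is such a limit. A halfspace violated by $p$ is, after relaxation, violated by every vertex converging to $p$. So we keep one list for each distinct limit.

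If a conflict tree for $n$ halfspaces is built by this lemma, then by induction on $j$,
$$\sum_{u\text{ of depth }j}(1+|H_u|)^\beta\le c_0^j(1+n)^\beta.\tag{6.1}$$
This also bounds the number of nodes of depth $j$.

### Preprocessing

We make three passes. Each pass constructs, for every constant $\eta$, an $\eta$-guard of length $O(\log n)$ and load $O(1)$. It does so by Theorem 5.2, using $\eta'$-guards already available. A family of constant size has a trivial guard, which posts everything and has length 1. We may thus assume that $n$ is large. Below, $m=|H_u|$, and $m_0$ is a sufficiently large constant.

**First pass: space and expected time $O(n^{\beta+\varepsilon})$, for any fixed $0<\varepsilon<1$.**

By Lemma 2.1(b), an $\eta'$-guard for at most $r$ halfspaces takes $O(r^{c_2})$ space and time, for some constant $c_2\ge1$. Use the sample size $r=\lceil n^{\varepsilon/(2c_2)}\rceil$ throughout the tree, and make $u$ a leaf when $m\le r$. Store the guard of Lemma 2.1(b) at every node.

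Sizes shrink by a factor of at least $r/(c_0\log r)\ge\sqrt r$ per level, so the depth is constant. Every node has cost $O(\log n)$, so we can take $\tau=O(\log n)$. By (6.1), there are $O(n^\beta)$ nodes, and sampling takes $O(n^\beta\log n)$ expected time. The guards take $O(n^\beta r^{c_2})=O(n^{\beta+\varepsilon})$ space and time.

**Second pass: space and expected time $O(n^\beta\log^{c_3}n)$, for some constant $c_3\ge1$.**

Let $\varepsilon=1/(2C)$. A node with $m\le m_0$ is a leaf with a trivial guard. At any other node, use $r=\lceil m^{1-\varepsilon}\rceil$, and store a first-pass $\eta'$-guard for $R_u$ with parameter $\varepsilon$. Since $(1-\varepsilon)(\beta+\varepsilon)\le\beta$, this guard takes $O(m^\beta)$ space and expected time.

Each child has at most $c_0m^\varepsilon\log m\le m^{1/C}$ halfspaces. Hence a node of depth $j$ has at most $n^{C^{-j}}$ halfspaces. If $j\ge1$, its parent has at least two, so $C^{-j}\log n\ge1/C$. It follows that the node has cost $O(C^{-j}\log n)$ and that the depth is $O(\log\log n)$.

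Again we can take $\tau=O(\log n)$. A node takes $O(m^\beta\log n+1)$ expected time, including sampling. Summing (6.1) over the $O(\log\log n)$ levels gives the stated bound.

**Third pass: space $O(n^\beta)$.**

Let $c_3$ be the exponent of the second pass for $\eta'$-guards. We build a tree of depth at most two. A node with $m\le m_0$ is again a leaf with a trivial guard. At any other node of depth 0 or 1, use $r=\lceil m/\log^{c_3}m\rceil$, and store a second-pass $\eta'$-guard for $R_u$. This guard takes $O(r^\beta\log^{c_3}r)=O(m^\beta)$ space and expected time. Sampling takes $O(m^\beta+m\log m)$ expected time.

Each child has $O(\log^{c_3+1}m)$ halfspaces. So a node of depth two has $m=(\log\log n)^{O(1)}$, and we make it a leaf that stores only its halfspaces. Its guard builds the structure of Lemma 2.1(b) at the start of each session, in $m^{O(1)}$ time. It then runs that structure repeatedly, for enough rounds to pay for the construction. This guard has load $O(1)$ and length $m^{O(1)}=O(\log n)$.

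All costs are $O(\log n)$ and the depth is constant, so $\tau=O(\log n)$. By (6.1), the space is $O(n^\beta)$. If $\beta\ge2$, then $m\log m=O(m^\beta)$; if $\beta=1$, then each level holds $O(n)$ halfspaces. In both cases the expected time is $O(n^\beta+n\log n)$. Lemma 3.1 now removes the promise on the received points.

**Theorem 6.1.** *For constants $d\ge2$ and $0<\eta<1$, every family of $n\ge2$ halfspaces in $\mathbb{R}^d$ has an $\eta$-guard of length $O(\log n)$ and load $O(1)$. It uses $O(n^\beta)$ space and is built in $O(n^\beta+n\log n)$ expected time.*

### Answering a query

Theorems 2.2 and 6.1 solve every query program. It remains to allow a linear objective $\langle g,z\rangle$ that is not bounded below on $P(E)$.

Along with each family, preprocess its homogeneous version, in which all right-hand sides are zero. Using the linear parts of the maps $\varphi_i$ and the objective $f=0$, test whether some $z$ with $\langle g,z\rangle\le-1$ satisfies the homogeneous versions of all constraints.

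If so, the original program is unbounded or infeasible, and one more query with $f=0$ tells which. If not, add to $E$ the originals of the $O(1)$ constraints in the certificate. No recession direction of $P(E)$ now decreases the objective, so Theorem 2.2 applies. We arrive at our main result.

**Theorem 6.2.** *Let $d\ge2$ and $D$ be constants. A family of $n$ halfspaces in $\mathbb{R}^d$ can be preprocessed in $O(n^{\lfloor d/2\rfloor}+n\log n)$ expected time into a structure of size $O(n^{\lfloor d/2\rfloor})$. Given $k$ independently preprocessed families of at most $n$ halfspaces each, any query program on them in $D$ variables can be solved deterministically in $O(k\log n)$ time. Linear objectives need not be bounded.*

For the first corollary below, take $k=1$ and let $\varphi_1$ be the identity. For the second, let $\varphi_i$ be the inverse of the map applied to the $i$-th polyhedron.

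**Corollary 6.3.** *Linear programming queries on $n$ halfspaces in $\mathbb{R}^d$ can be answered in $O(\log n)$ time with $O(n^{\lfloor d/2\rfloor})$ space.*

**Corollary 6.4.** *Given $k$ preprocessed polyhedra, each defined by at most $n$ halfspaces and moved by an invertible affine map, we can optimize a linear function over their intersection, or report that it is empty, in $O(k\log n)$ time. For $d\le3$ the space is linear.*

For distances, take $D=2d$ and $z=(p,q)$, and let $\varphi_1,\varphi_2$ be the two projections. Minimize $\|\psi_1(p)-\psi_2(q)\|^2$, where $\psi_1$ and $\psi_2$ are the maps applied to the polyhedra.

**Corollary 6.5.** *Given two nonempty preprocessed polyhedra, defined by $n$ and $m$ halfspaces and each moved by an affine map, we can find a closest pair of points in $O(\log n+\log m)$ time. In particular, we obtain a common point or a separating hyperplane. For $d\le3$ the space is linear.*

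The bound $O(k\log n)$ is optimal for algebraic computation trees, even in the plane and with unlimited preprocessing. Take a regular $n$-gon centered at the origin, and ask whether $k$ given translates of it all contain the origin. Restrict the translation vectors to a concentric circle whose radius lies strictly between the inradius and the circumradius. The positive instances then form $n^k$ connected components in $\mathbb{R}^{2k}$. For large $n$, Ben-Or's theorem [3] gives a lower bound of $\Omega(k\log n)$.

Theorem 6.2 also combines with the logarithmic method [4]. For $d=3$, this supports insertions of constraints in $O(\log^2n)$ expected amortized time and linear programming queries in $O(\log^2n)$ worst-case time.

For $d\ge4$ our space matches the worst-case size of the polyhedron, but we do not prove that this much is necessary. For $d=3$ our preprocessing takes $O(n\log n)$ expected time, whereas the structures of [2, 13] are built in linear time from a boundary representation. Finally, the constants in our bounds are large, and we have not tried to reduce them.
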